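\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Prune}{Prune}
\DeclareMathOperator{\row}{row}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\sqsubseteq}
\newcommand{\wt}{\widetilde}

\title{Parallel Approximate Undirected Shortest Paths\\
Via Smooth Least-Element Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

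\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Andoni, Stein and Zhong
(STOC'20) that a $(1+\eps)$-approximate shortest path in an undirected graph
can be found in $\poly(\log n)$ depth and $m\poly(\log n)$ work. For both this
problem and uncapacitated minimum cost flow, the algorithm has depth
$\eps^{-2}\poly(\log n)$ and work $\eps^{-2}m\poly(\log n)$.

The proof uses one data structure, a relaxation of Cohen's least-element lists
that we call smooth lists. Smooth lists of a contracted graph lift to the
original graph by a one-line formula. A second formula turns the lists of a
single random vertex order into an explicit sparse preconditioner for minimum
cost flow. The proof needs no hop bound, metric embedding, compressed matrix,
neighborhood cover or random walk, and it makes no call to a shortest path
oracle.
\end{abstract}

\section{Introduction}

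Dijkstra's algorithm finds a shortest path in near-linear time, but it settles
the vertices one after another. A parallel algorithm should keep the total
number of operations (the \emph{work}) near-linear and make the longest chain
of dependent operations (the \emph{depth}) polylogarithmic. For undirected
graphs with $n$ vertices and $m$ edges, Cohen~\cite{c00} obtained a
$(1+\eps)$-approximation in polylogarithmic depth with work $mn^{\rho}$, for any
constant $\rho>0$. The factor $n^\rho$ was removed by Andoni, Stein and
Zhong~\cite{asz20} and, independently, by Li~\cite{li20}. Rozho\v{n}, Grunau,
Haeupler, Zuzic and Li~\cite{rghzl22} then gave a deterministic algorithm.

All three algorithms solve uncapacitated minimum cost flow (transshipment) in
the framework of Sherman~\cite{s17}. The optimization step of this framework is
short. Its input is a \emph{preconditioner}, a linear map that estimates the
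cost of every demand within a polylogarithmic factor, and each of the three
papers reaches that map through a long chain of constructions.

\begin{question}
Can a preconditioner be built in parallel directly from the graph, without
first developing a shortest path algorithm and an embedding or a cover?
\end{question}

We show that it can, and obtain a complete proof of the shortest path theorem
in a few pages.

\subsection{Our Results and Comparison to Prior Approaches}

Throughout, $G=(V,E,w)$ is a connected undirected graph with nonnegative integer
weights, and $\Lambda=1+\sum_{e}w(e)$. For polynomially bounded weights,
$\log(n\Lambda)=O(\log n)$. The model is the EREW PRAM.

\begin{theorem}[Parallel $(1+\eps)$-approximate $s$--$t$ shortest path]
\label{thm:path}
There is an algorithm that takes $G$, vertices $s,t$ and $\eps\in(0,0.5)$, and
with probability at least $0.99$ returns an $s$--$t$ path of length at most
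$(1+\eps)\dist_G(s,t)$. Its depth is $\eps^{-2}\log^{O(1)}(n\Lambda)$ and its
work is $\eps^{-2}m\log^{O(1)}(n\Lambda)$.
\end{theorem}

\begin{theorem}[Parallel uncapacitated minimum cost flow]\label{thm:flow}
There is an algorithm that takes $G$, a demand vector $b\in\R^V$ and
$\eps\in(0,0.5)$, and with probability at least $0.99$ returns a flow that
satisfies $b$ exactly and costs at most $1+\eps$ times the optimum. Its depth
and work are as in Theorem~\ref{thm:path}.
\end{theorem}

Theorem~\ref{thm:path} is the main theorem of~\cite{asz20} (Theorem~1.4 there),
with $\eps^{-2}$ in place of $\eps^{-3}$ in the work. Theorem~\ref{thm:flow} is
their Theorem~1.3. Our resource bounds hold on every run, and an unsuccessful
run reports its failure. Stronger statements are known: \cite{rghzl22} is
deterministic and computes a whole tree, and Grunau, Kyng and
Zuzic~\cite{gkz25} solve the flow problem with dependence $\eps^{-1}$. Our
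contribution is the proof. It assumes only textbook parallel primitives.

\paragraph{Emulators and embeddings.}
The proof in~\cite{asz20} builds a hierarchy of smaller graphs (subemulators),
merges them into an emulator, and bounds its hop diameter. It then runs
Bellman--Ford on the emulator to compute Bourgain's embedding, and averages over
shifted grids in the host space. The resulting matrix is too large to store and
needs its own compressed arithmetic. We keep the first step, the hierarchy, and
reprove what we need of it. Lemmas~\ref{lem:lift} and~\ref{lem:precond} replace
all the other steps just listed. In particular, the low hop emulator is neither
used nor reproved here.

\paragraph{Cycles of reductions.}
Li~\cite{li20} recurses through shortest paths, embeddings and flows on
sparsified graphs. The simpler scheme of~\cite{rghzl22} goes around a cycle once
per distance scale. It passes from sparse neighborhood covers to an oblivious
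routing, then to flows, then to shortest path trees and potentials, and back to
covers, using a separate clustering theorem for the last step. Our algorithm has
no such cycle. It builds the preconditioner before computing any flow, and it
never has to round a flow to a tree.

\paragraph{Preconditioners from random trees.}
The closest preconditioner to ours is due to Fox~\cite{fox23}. She estimates the
expected cost of routing in a random tree embedding~\cite{frt04}, using the
bundles of a Thorup--Zwick oracle as cluster centers. Her algorithm is
sequential and needs exact distances to those centers. Kyng, Probst Gutenberg
and Rieder~\cite{kpr25} obtain tight $\ell_1$-oblivious routings from
random-shift decompositions. One could run a clustering construction on the
emulator of~\cite{asz20}, but the proof would then contain both the emulator
analysis and the clustering analysis. We fix one vertex order and average only
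over the radius. The clustering analysis becomes a count of intervals, and it
asks so little of the distances that no emulator is needed.

\subsection{Our Techniques}

\paragraph{Smooth lists.}
Order the vertices at random, and let $c_v(\rho)$ be the first vertex within
distance $\rho$ of $v$. As $\rho$ grows, $c_v(\rho)$ changes $O(\log n)$ times
with high probability. The changes form the \emph{least-element list} of
$v$~\cite{c97}. Grouping vertices by $c_v(\rho)$ is the clustering
of~\cite{ckr04,frt04}, and the lists have been used to compute tree
embeddings~\cite{kkmpt12,bgs17,fl18}. We retain only two of their properties:
$c_v(\rho)$ is within distance $\rho$ of $v$, and whatever $u$ sees at radius
$\rho$, the vertex $v$ sees something at least as early at radius
$\rho+\alpha\dist(u,v)$. We call such lists $\alpha$-smooth.

To construct them, we contract the graph onto an initial segment of the order
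and recurse. Each vertex then merges the lists offered by all other vertices,
charging a penalty proportional to their distance. Smoothness of the result is
just the triangle inequality. With a large enough penalty, only the nearest few
vertices matter, so the merge is cheap. Penalties of this kind appear
in~\cite{fl18,asz20}, where they limit the number of hops. Each level loses a
factor $11$ in $\alpha$, and there are $O(\log\log n)$ levels.

\paragraph{Minimum cost flow and shortest path.}
If the lists have $\ell$ entries, then $c_u(\rho)\ne c_v(\rho)$ only for a set
of radii of measure at most $2\ell\alpha\dist(u,v)$. So if each vertex sends its
demand from $c_v(\rho)$ to $c_v(2\rho)$, averaged over $\rho$, the contributions
of nearby vertices almost cancel. This gives the preconditioner. Routing between
the centers of consecutive scales follows~\cite{rghzl22,fox23}, and averaging
over one scalar parameter is also the idea behind the grid shifts
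of~\cite{asz20}.

The remaining two steps are known, and we include short proofs. Multiplicative
weights~\cite{ahk12} turn a preconditioner into a near-optimal
flow~\cite{s17,knp19,bfkl21,z23}; our version needs no binary search. Cohen's
rounding~\cite{c95}, which is also the starting point of the rounding
in~\cite{rghzl22}, turns the flow into a path.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $\wt O(\cdot)$ hides factors
$\log^{O(1)}(n\Lambda)$. We write $\one_x$ for the standard basis vector indexed
by $x$, and $\dist$ for $\dist_G$. Vertices have distinct fixed \emph{labels},
which are used to break ties. Contracted graphs may have parallel edges, and
loops are always deleted.

Orient the edges arbitrarily, and let $A$ be the matrix whose column for the
edge $(u,v)$ is $\one_u-\one_v$. A \emph{demand vector} is a vector $b\in\R^V$
with sum zero. A flow $f\in\R^E$ \emph{satisfies} $b$ if $Af=b$, and
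$\cost(f)=\sum_e w(e)|f_e|$. The least cost of a flow satisfying $b$ is
$\OPT(b)$. This function is subadditive, $\OPT(\lambda b)=|\lambda|\OPT(b)$, and
$\OPT(\one_u-\one_v)\le\dist(u,v)$.

As in~\cite{asz20}, flows are real vectors, and arithmetic operations and
comparisons take unit time. On inputs of size $N$, the following take
$\log^{O(1)}N$ depth and $N\log^{O(1)}N$ work: sorting, prefix sums and minima,
pointer jumping, spanning forests, and subtree sums and paths in
trees~\cite{j92}. Concurrent memory accesses are simulated by sorting.

\paragraph{Zero weights.}
We may assume that $n\ge2$ and that all weights are at least $1$. To see this,
take a spanning forest $F$ of the zero-weight edges, contract its trees, and add
up the demands in each tree. Distances and optimal costs do not increase. A flow
in the contracted graph leaves an unmet demand that sums to zero on each tree,
and $F$ routes it for free. Similarly, $F$ completes a path of the contracted
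graph to a path of $G$ of the same length. If only one vertex remains, $F$ alone
solves both problems.

\begin{fact}[Tree routing]\label{fac:tree}
The flow that satisfies $b$ on a spanning tree costs at most
$\Lambda\cdot\OPT(b)$.
\end{fact}
\begin{proof}
A tree edge that cuts off the vertex set $X$ carries $|\sum_{v\in X}b_v|$ units.
Every flow satisfying $b$ sends this much across the cut, on edges of weight at
least $1$. Hence each tree edge carries at most $\OPT(b)$.
\end{proof}

\section{Smooth Lists}\label{sec:lists}

Fix a linear order $\prec$ on $V$. An \emph{entry} is a pair $(c,\rho)$ with a
\emph{center} $c\in V$ and a \emph{radius} $\rho\ge0$. It \emph{dominates}
$(c',\rho')$ if $c\preceq c'$ and $\rho\le\rho'$. For finite sets of entries,
\begin{itemize}
\item $X\dom Y$ means that every entry of $Y$ is dominated by an entry of $X$;
\item $X+\delta$ is obtained by adding $\delta$ to every radius in $X$;
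\item $\Prune(X)$ consists of the entries of $X$ dominated by no other entry
of $X$.
\end{itemize}
The relation $\dom$ is transitive and is preserved by adding $\delta$ to both
sides. Also, $\Prune(X)\dom X$, and $X\dom X+\delta$ for $\delta\ge0$.

\begin{definition}[Smooth lists]\label{def:smooth}
Let $\alpha\ge1$. Finite sets of entries $L(v)$, $v\in V$, are
\emph{$\alpha$-smooth lists} for $G$ if, for all $u,v\in V$,
\begin{enumerate}
\item $(v,0)\in L(v)$, and $\dist(v,c)\le\rho$ for every $(c,\rho)\in L(v)$;
\item $L(v)\dom L(u)+\alpha\dist(u,v)$.
\end{enumerate}
\end{definition}

For example, the least-element lists $\Prune\{(c,\dist(v,c)):c\in V\}$ are
$1$-smooth.

\subsection{Contracting and Lifting}

Let $1\le k\le n$. For each $v$, sort the vertices by distance from $v$,
breaking ties by label, and let $N(v)$ be the first $k$ of them. Thus
$v\in N(v)$. Suppose that $S\subseteq V$ meets every $N(v)$. Let $q(v)$ be the
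first vertex of $S$ in this sorted sequence, and let
$r(v)=\dist(v,q(v))=\dist(v,S)$. Then
\begin{equation}\label{eq:r}
r(u)\le r(v)+\dist(u,v)\ \text{ for all }u,
\qquad
r(v)\le\dist(u,v)\ \text{ for all }u\notin N(v).
\end{equation}
The \emph{contracted graph} $H$ has vertex set $S$ and two kinds of edges.
\begin{itemize}
\item Each edge $\{x,y\}$ of $G$ gives an edge $\{q(x),q(y)\}$ of weight
$r(x)+w(x,y)+r(y)$.
\item Each $x\in V$ and $y\in N(x)$ give an edge $\{q(x),q(y)\}$ of weight
$r(x)+\dist(x,y)+r(y)$.
\end{itemize}
This is the subemulator of~\cite{asz20}, and the next lemma is a form of their
stretch bound. It shows in particular that $H$ is connected.

\begin{lemma}[Distances after contraction]\label{lem:contract}
We have $\dist_H\ge\dist_G$ on $S$. For all $u,v\in V$,
\[
\dist_H(q(u),q(v))\le 8\dist(u,v)+2r(v).
\]
\end{lemma}
\begin{proof}
The weight of an edge of $H$ is the length of a walk in $G$ between its ends,
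which gives the first claim. For the second, use induction on $\dist(u,v)$. If
$v\in N(u)$, the left side is at most
$r(u)+\dist(u,v)+r(v)\le2\dist(u,v)+2r(v)$.

Otherwise, let $y$ be the first vertex outside $N(u)$ on a shortest path from
$u$ to $v$, let $x\in N(u)$ be its predecessor, and let $\delta=\dist(u,y)>0$.
By~\eqref{eq:r}, $r(u)\le\delta$ and $r(x),r(y)\le2\delta$. Using one edge of
each kind,
\[
\dist_H(q(u),q(y))\le
\big(r(u)+\dist(u,x)+r(x)\big)+\big(r(x)+w(x,y)+r(y)\big)\le8\delta .
\]
Now apply the induction hypothesis to $y$ and $v$, which are at distance
$\dist(u,v)-\delta$.
\end{proof}

\begin{lemma}[Lifting the lists]\label{lem:lift}
Suppose that $S$ is an initial segment of $\prec$ and that $L'$ are
$\alpha$-smooth lists for $H$. Let
$M(u)=\{(u,0)\}\cup\big(L'(q(u))+r(u)\big)$. Then
\begin{equation}\label{eq:lift}
L(v)=\Prune\bigcup_{u\in N(v)}\big(M(u)+11\alpha\dist(v,u)\big)
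\end{equation}
defines $11\alpha$-smooth lists for $G$.
\end{lemma}
\begin{proof}
Since $\dist_G\le\dist_H$, every $(c,\rho)\in M(u)$ has $\dist(u,c)\le\rho$.
Hence every $(c,\rho)$ in the union in~\eqref{eq:lift} has $\dist(v,c)\le\rho$.
So $(v,0)$ is the only entry of radius $0$ there, and it survives pruning. This
proves property~1.

For property~2, we show that the vertices left out of the union would not have
helped:
\begin{equation}\label{eq:all}
L(v)\dom M(u)+11\alpha\dist(v,u)\qquad\text{for every }u\in V.
\end{equation}
For $u\in N(v)$ this is immediate. Let $u\notin N(v)$ and $\delta=\dist(u,v)$.
Then $r(v)\le\delta$, so Lemma~\ref{lem:contract} gives
$\dist_H(q(u),q(v))\le10\delta$. Since $S$ is an initial segment,
$q(u)\preceq u$. Thus $(q(u),0)$ dominates $(u,0)$, and $L'(q(u))\dom M(u)$.
Therefore
\[
L(v)\ \dom\ M(v)\ \dom\ L'(q(v))+\delta\ \dom\ L'(q(u))+11\alpha\delta\
\dom\ M(u)+11\alpha\delta ,
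\]
where the third step uses the smoothness of $L'$ and $\alpha\ge1$. This
proves~\eqref{eq:all}.

Finally, let $x\in V$. Each entry of $L(x)$ lies in $M(u)+11\alpha\dist(x,u)$
for some $u$. By~\eqref{eq:all} and $\dist(v,u)\le\dist(x,u)+\dist(v,x)$, we get
$L(v)\dom L(x)+11\alpha\dist(v,x)$.
\end{proof}

\subsection{Construction of the Lists}

Algorithm~\ref{alg:lists} contracts until one vertex is left and then lifts. As
in~\cite{asz20}, a smaller graph can afford a larger $k$, so the number of
vertices falls doubly exponentially.

\begin{algorithm}[ht]
\caption{Construction of Smooth Lists}\label{alg:lists}
\begin{algorithmic}[1]
\State Choose a uniformly random order $\prec$ on $V$.
Let $\tau\gets\lceil20\log n\rceil$, $G_0\gets G$, $V_0\gets V$, $n_0\gets n$.
\For{$i=0,1,\dots$ as long as $n_i>1$}
  \State $\gamma_i\gets\lceil4\sqrt{n/n_i}\,\rceil$,\quad
  $k_i\gets\min(n_i,\tau\gamma_i)$,\quad
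  $n_{i+1}\gets\lceil n_i/\gamma_i\rceil$.
  \State Let $V_{i+1}$ be the first $n_{i+1}$ vertices under $\prec$.
  \State Compute the sets $N(v)$ in $G_i$ with $k=k_i$.
  Fail if one of them misses $V_{i+1}$.\label{ln:miss}
  \State Let $G_{i+1}$ be the contracted graph of $G_i$ with $S=V_{i+1}$.
\EndFor
\State Let $G_h$ be the last graph and $o$ its only vertex.
Set $L_h(o)\gets\{(o,0)\}$.
\For{$i=h-1,\dots,0$}
  \State Compute $L_i$ from $L_{i+1}$ by~\eqref{eq:lift} in $G_i$, with
  $\alpha=11^{h-i-1}$.
  \State Fail if some list $L_i(v)$ has more than $(h+1)\tau$
  entries.\label{ln:long}
\EndFor
\State \Return $L_0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Properties of the construction]\label{lem:lists}
In Algorithm~\ref{alg:lists}, $h\le2+\log_{3/2}\log n$, and
$n_ik_i^2\le25\tau^2n$ for all $i<h$. The algorithm fails with probability at
most $3n^{-16}$. Otherwise it returns $11^h$-smooth lists with at most
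$(h+1)\tau$ entries each.
\end{lemma}
\begin{proof}
The $n_i$ strictly decrease, so $h+1\le n$. If $n_{i+1}>1$, then
$n_{i+1}\le2n_i/\gamma_i$, and hence $n/n_{i+1}\ge2(n/n_i)^{3/2}$. Thus
$\log(n/n_i)\ge(3/2)^{i-1}$ for $1\le i<h$, which bounds $h$. The bound on
$n_ik_i^2$ follows from $\gamma_i\le5\sqrt{n/n_i}$. Smoothness follows from
Lemma~\ref{lem:lift} by induction.

Consider line~\ref{ln:miss}. The sets $V_0,\dots,V_i$ determine $G_i$ and its
sets $N(v)$, because ties are broken by label. Given them, $V_{i+1}$ is a
uniformly random subset of $V_i$ of size $n_{i+1}$. It cannot miss $N(v)$ if
$k_i=n_i$, and otherwise it does so with probability at most
$(1-k_i/n_i)^{n_{i+1}}\le e^{-\tau}\le n^{-20}$. There are at most $n^2$ pairs
$(i,v)$.

For line~\ref{ln:long}, condition on sets $V_1,\dots,V_h$ that pass
line~\ref{ln:miss}. They split $V$ into $h+1$ blocks
$V_0\setminus V_1,\dots,V_{h-1}\setminus V_h,V_h$, and the order inside each
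block is still uniform. Let $X_i(v)$ be the set that would be computed in place
of $L_i(v)$ if we never pruned at any level. It does not depend on the orders
inside the blocks. A dominated entry stays dominated under unions and shifts, so
$L_i(v)=\Prune(X_i(v))$.

Fix a block, and sort the centers of $X_i(v)$ in this block by their least
radius, breaking ties by label. A center appears in $L_i(v)$ at most once, and
only if it is a \emph{record}, meaning that it precedes all earlier terms under
$\prec$. In a uniformly random order, the $j$-th term is a record with
probability $1/j$, independently for different $j$. So the number $Z$ of records
satisfies $\mathbf{E}[2^Z]\le\prod_{j=1}^n(1+1/j)=n+1$, and
$\Pr[Z>\tau]\le(n+1)n^{-20}$. There are at most $n^3$ choices of $i$, $v$ and
the block. The total failure probability is at most $n^{-18}+2n^{-16}$.
\end{proof}

\section{Uncapacitated Minimum Cost Flow}\label{sec:flow}

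\begin{definition}[Preconditioner]
A matrix $P$ with columns $P_v$, $v\in V$, is a \emph{$\kappa$-preconditioner}
if $\OPT(b)\le\|Pb\|_1\le\kappa\OPT(b)$ for every demand vector $b$.
\end{definition}

We first show how a preconditioner is used, and then read one off the lists.

\subsection{Sherman's Framework}

Let $P$ be a $\kappa$-preconditioner. An \emph{arc} $a$ is an edge $e$ together
with a sign. Let $f^a=\pm\one_e/w(e)$ be the corresponding flow of cost $1$, and
let $z_a=PAf^a$. Then $\|z_a\|_1\le\kappa$.

Algorithm~\ref{alg:mwu} keeps a budget $\lambda$ and spreads it over the $2m$
arcs according to weights $\psi_a$. When the resulting flow nearly satisfies
$b$, it saves the flow and lowers the budget. Otherwise it updates the weights.

\begin{algorithm}[ht]
\caption{Nearly Satisfying a Demand Vector $b\neq0$ with Accuracy $\delta$}
\label{alg:mwu}
\begin{algorithmic}[1]
\State $\lambda\gets\|Pb\|_1$,\quad $\eta\gets\delta/(2\kappa^2)$,\quad
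$\psi_a\gets1$ for every arc $a$.
\For{$T=\lceil5\kappa^3\delta^{-2}\log(2m)\rceil$ iterations}
  \State $p_a\gets\psi_a/\sum_{a'}\psi_{a'}$,\quad
  $f\gets\lambda\sum_ap_af^a$,\quad $g\gets P(b-Af)$.
  \If{$\|g\|_1\le\delta\lambda$}
    \State Save $f$ and set $\lambda\gets\lambda/(1+\delta)$.
  \Else
    \State Let $\sigma$ be the vector of signs of $g$. Set
    $\psi_a\gets\psi_a\cdot(1+\eta\langle\sigma,z_a\rangle)$ for every $a$.
  \EndIf
\EndFor
\State \Return the last saved flow.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Multiplicative weights]\label{lem:mwu}
For $0<\delta\le1/8$, Algorithm~\ref{alg:mwu} returns a flow $f$ with
$\cost(f)\le(1+\delta)\OPT(b)$ and $\OPT(b-Af)\le2\delta\OPT(b)$.
\end{lemma}
\begin{proof}
Write $\OPT=\OPT(b)$. At any time, let $j$ be the number of weight updates so
far, and let $y$ be the sum of their vectors $\eta\sigma$. Define
\[
\Phi=\ln\sum_a\psi_a+j\eta^2\kappa^2,\qquad
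\Psi=\lambda\Phi-\langle y,Pb\rangle .
\]
We have $|\eta\langle\sigma,z_a\rangle|\le\eta\kappa\le1/2$, and
$\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. Hence
$\Phi\ge\max_a\langle y,z_a\rangle$, and this maximum is nonnegative because the
$z_a$ come in opposite pairs. An optimal flow is a nonnegative combination of
the $f^a$ with coefficients summing to $\OPT$, so
$\langle y,Pb\rangle\le\OPT\cdot\Phi$. Thus $\Psi\ge0$ whenever
$\lambda\ge\OPT$.

Initially $\OPT\le\lambda\le\kappa\OPT$ and $\Psi\le\kappa\OPT\ln(2m)$. Lowering
$\lambda$ does not increase $\Psi$. A weight update multiplies $\sum_a\psi_a$ by
$1+\eta\langle\sigma,\sum_ap_az_a\rangle$, so it changes $\Psi$ by at most
\[
\lambda\eta\Big\langle\sigma,\sum_ap_az_a\Big\rangle+\lambda\eta^2\kappa^2
-\eta\langle\sigma,Pb\rangle
=\lambda\eta^2\kappa^2-\eta\|g\|_1
\le-\frac{\lambda\delta^2}{4\kappa^2}.
\]
Suppose that $\lambda\ge\OPT$ at the end, and hence throughout. Then there were
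at most $4\kappa^3\delta^{-2}\ln(2m)$ weight updates and at most
$\log_{1+\delta}\kappa\le2\kappa/\delta$ saves. These add up to less than $T$, a
contradiction.

So the budget ends below $\OPT$. Some flow was therefore saved, and the last one
was saved with a budget $\lambda<(1+\delta)\OPT$. It has $\cost(f)\le\lambda$
and $\OPT(b-Af)\le\|g\|_1\le\delta\lambda\le2\delta\OPT$.
\end{proof}

\begin{lemma}[Satisfying the demand exactly]\label{lem:exact}
For $\eps\in(0,0.5)$, at most $J=1+\lceil\log\Lambda\rceil$ calls to
Algorithm~\ref{alg:mwu} with $\delta=\eps/6$ and one tree routing give a flow
that satisfies $b$ and costs at most $(1+\eps)\OPT(b)$.
\end{lemma}
\begin{proof}
Apply the algorithm to the demand that is still unmet, $J$ times or until that
demand is zero. Route what remains on a spanning tree, and add all these flows.
After $i$ calls the unmet demand has optimum at most $(2\delta)^i\OPT(b)$. By
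Fact~\ref{fac:tree}, the total cost is at most $\OPT(b)$ times
\[
\frac{1+\delta}{1-2\delta}+\Lambda(2\delta)^J\le(1+4\delta)+2\delta=1+\eps .
\qedhere
\]
\end{proof}

\subsection{Preconditioner Construction}

Let $L$ be $\alpha$-smooth lists with at most $\ell$ entries each. For real
$\rho\ge0$, let $c_v(\rho)$ be the $\prec$-first center among the entries of
$L(v)$ with radius at most $\rho$. By property~1, it exists and is within
distance $\rho$ of $v$. In particular $c_v(\rho)=v$ for $\rho<1$. Let $o$ be the
first vertex of $V$. Since $(o,0)\in L(o)$, property~2 gives $c_v(\rho)=o$ for
$\rho\ge\alpha\Lambda$.

Let $D$ be the least power of two with $D\ge\alpha\Lambda$. The \emph{scales}
are $1/2,1,2,\dots,D/2$. The rows of $P$ are indexed by triples $(R,x,y)$, where
$R$ is a scale and $x,y\in V$. For $\rho\in[R,2R)$, put
$\row_v(\rho)=(R,c_v(\rho),c_v(2\rho))$, and define
\begin{equation}\label{eq:P}
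P_v=6\int_{1/2}^{D}\one_{\row_v(\rho)}\,d\rho .
\end{equation}
The integrand changes only at the scales, at the radii in $L(v)$, and at the
halves of those radii. So $P_v$ is a sum of $O(\ell+\log D)$ explicit terms.
Rows that are entirely zero are discarded.

\begin{lemma}[From lists to a preconditioner]\label{lem:precond}
The matrix $P$ is a $36\alpha\ell$-preconditioner.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Fix $u,v$, and let $\delta=\alpha\dist(u,v)$. Suppose that
$c_u(\rho)\prec c_v(\rho)$, and take an entry $(c_u(\rho),\rho_0)\in L(u)$ with
$\rho_0\le\rho$. By property~2, $c_v(\rho_0+\delta)\preceq c_u(\rho)$, which
forces $\rho<\rho_0+\delta$. So $\rho$ lies in one of at most $\ell$ intervals
$[\rho_0,\rho_0+\delta)$, one for each entry of $L(u)$. By symmetry, the set
$B=\{\rho:c_u(\rho)\ne c_v(\rho)\}$ has measure at most $2\ell\delta$.

The rows $\row_u(\rho)$ and $\row_v(\rho)$ differ only if $\rho\in B$ or
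$2\rho\in B$, which is a set of measure at most $3\ell\delta$. Hence
$\|P_u-P_v\|_1\le6\cdot2\cdot3\ell\delta=36\alpha\ell\dist(u,v)$. Summing over
the edges of an optimal flow for $b$ gives
$\|Pb\|_1\le36\alpha\ell\OPT(b)$.

\emph{Lower bound.} For a row $i=(R,x,y)$, let $d_i=(\one_x-\one_y)/(6R)$. We
have $i=\row_v(\rho)$ for some $v$ and $\rho<2R$, so
$\dist(x,y)\le\rho+2\rho<6R$ and $\OPT(d_i)\le1$. Let
\[
\mu_v(R)=\frac1R\int_R^{2R}\one_{c_v(\rho)}\,d\rho,
\qquad\text{so that}\qquad
\mu_v(2R)=\frac1R\int_R^{2R}\one_{c_v(2\rho)}\,d\rho .
\]
Then the sum over the scales telescopes:
\[
\sum_iP_{i,v}\,d_i=\sum_R\big(\mu_v(R)-\mu_v(2R)\big)
=\mu_v(1/2)-\mu_v(D)=\one_v-\one_o .
\]
Multiply by $b_v$ and sum over $v$. Since $\sum_vb_v=0$, this gives
$b=\sum_i(Pb)_i\,d_i$. Therefore $\OPT(b)\le\sum_i|(Pb)_i|=\|Pb\|_1$.
\end{proof}

\section{Implementation in Parallel Setting}

\subsection{Computation of Nearest Vertices}

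The sets $N(v)$ are found by truncated repeated squaring, as in~\cite{ss99}.

\begin{lemma}[Nearest vertices]\label{lem:near}
The sets $N(v)$, with the distances from $v$ to their members, can be computed
in $\wt O(1)$ depth and $\wt O(m+nk^2)$ work.
\end{lemma}
\begin{proof}
Each vertex $v$ keeps a table $Q(v)$ of pairs (vertex, estimate). To
\emph{truncate} a set of pairs, keep the least estimate for each vertex, sort by
estimate and then by label, and retain at most the first $k$ pairs. Initially
$Q(v)$ is the truncation of the set containing $(v,0)$ and the pairs
$(u,w(v,u))$ for the edges at $v$. In each of $\lceil\log n\rceil$ rounds,
replace every $Q(v)$ by the truncation of
\[
\{(u,d+d'):(x,d)\in Q(v),\ (u,d')\in Q(x)\}.
\]
A round sorts at most $nk^2$ pairs. Estimates are never below true distances. So
a vertex of $N(v)$ that is offered with its true distance survives truncation.

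We claim that after $j$ rounds, $Q(v)$ contains $(u,\dist(v,u))$ for every
$u\in N(v)$ that is joined to $v$ by a shortest path with at most $2^j$ edges.
This holds for $j=0$. For $j\ge1$, split the path at a vertex $x$ into two parts
with at most $2^{j-1}$ edges each. Then $x\in N(v)$, since $x=u$ or $x$ is
strictly closer to $v$. Also $u\in N(x)$: by the triangle inequality, a vertex
sorted ahead of $u$ from $x$ is also sorted ahead of $u$ from $v$. By induction,
round $j$ offers $u$ with its true distance. Hence the final tables are the sets
$N(v)$ with their distances.
\end{proof}

\subsection{Parallel Uncapacitated Minimum Cost Flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Run Algorithm~\ref{alg:lists}. To draw the order, sort independent uniform keys
of $\tau$ bits, and fail if two keys coincide. This has probability at most
$n^{-18}$, and otherwise the order is uniform. By Lemma~\ref{lem:lists}, the
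total failure probability is at most $4n^{-16}<0.01$.

Level $i$ adds at most $n_ik_i=\wt O(n)$ edges, so every $G_i$ has $\wt O(m)$
edges. As $n_ik_i^2=\wt O(n)$, Lemma~\ref{lem:near} finds its sets $N(v)$ in
$\wt O(m)$ work. These sets give $q$, $r$ and the edges of $G_{i+1}$. The unions
in~\eqref{eq:lift} have $\wt O(n_ik_i)$ entries in total. To prune one, sort it
by radius and then by $\prec$, and keep the entries whose center strictly
precedes all earlier centers. This is a prefix minimum computation. Thus the
lists take $\wt O(1)$ depth and $\wt O(m)$ work.

The lists have $\alpha=11^h=\log^{O(1)}n$ and $\ell=(h+1)\tau=\log^{O(1)}n$. By
Lemma~\ref{lem:precond}, the matrix~\eqref{eq:P} is a preconditioner with
$\kappa=\wt O(1)$. Each of its columns has $\wt O(1)$ nonzero entries, found by
sorting the points where the integrand changes. So we can write down $P$ and all
the vectors $z_a$ in $\wt O(1)$ depth and $\wt O(m)$ work. One iteration of
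Algorithm~\ref{alg:mwu} takes the same depth and work, and so does tree routing,
by subtree sums. Lemma~\ref{lem:exact} uses $\wt O(\eps^{-2})$ iterations in
all.
\end{proof}

\subsection{Parallel $s$--$t$ Approximate Shortest Path}

It remains to extract a path from a flow. We remove the fractional bits one at a
time, following Cohen~\cite{c95}.

\begin{lemma}[Removing one bit]\label{lem:round}
Let $\delta\le1/2$ be a power of two. Suppose that $f$ satisfies an integral
demand vector $b$ and that all $f_e$ are multiples of $\delta$. In $\wt O(1)$
depth and $\wt O(m)$ work we can find a flow that satisfies $b$, costs at most
$\cost(f)$, and has all values multiples of $2\delta$.
\end{lemma}
\begin{proof}
Call $e$ \emph{odd} if $f_e/\delta$ is odd. Each $b_v/\delta$ is even, so every
vertex meets an even number of odd edges. Pair them up at every vertex. This
splits the odd edges into closed trails, and pointer jumping gives each trail a
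direction~\cite{av84}. Sending one unit around each trail gives a flow $g$ with
$Ag=0$ that is $\pm1$ on odd edges and $0$ elsewhere.

Both $f+\delta g$ and $f-\delta g$ satisfy $b$, and their values are multiples
of $2\delta$. An odd edge has $|f_e|\ge\delta$, so
$|f_e+\delta|+|f_e-\delta|=2|f_e|$. The average cost of the two flows is
therefore $\cost(f)$. Return the cheaper one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We may assume $s\ne t$, so that $\dist(s,t)\ge1$. Let $b=\one_s-\one_t$.
Theorem~\ref{thm:flow} gives a flow $f$ that satisfies $b$ and costs at most
$(1+\eps/2)\dist(s,t)$.

Let $\delta$ be the largest power of two with $\delta\le\eps/(2\Lambda^2)$.
Round each $f_e$ toward zero to a multiple of $\delta$; as $|f_e|\le2\Lambda$,
this takes $O(\log(\Lambda/\eps))$ comparisons per edge. The cost does not
increase. The unmet demand has entries that are multiples of $\delta$, and its
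optimum is at most $\delta\Lambda$, because the discarded flow satisfies it.
Route it on a spanning tree. By Fact~\ref{fac:tree}, this adds at most
$\delta\Lambda^2\le\eps/2$ to the cost, and all values remain multiples of
$\delta$. Now $\log(1/\delta)$ applications of Lemma~\ref{lem:round} give an
integral flow that satisfies $b$ and costs at most $(1+\eps)\dist(s,t)$.

The edges used by this flow have total weight at most its cost. They connect $s$
to $t$, since otherwise the component of $s$ would have total demand $1$ and no
flow leaving it. Return the $s$--$t$ path in a spanning forest of these edges.
The rounding adds $\wt O(\log(1/\eps))$ depth and $\wt O(m\log(1/\eps))$ work,
which is within the stated bounds.
\end{proof}

\end{document}
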